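# Nuclear modification of jet fragmentation to all orders at both ends of the spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the nuclear modification of the jet fragmentation function at large and small $x$, to all orders, for the factorised parton shower of Caucal, Iancu, Mueller and Soyez. Existing results in this framework come from simulations or from single-emission and saddle-point estimates, and depend strongly on the infrared cutoff. At large $x$ we derive the exact threshold limit of the shower, including running coupling, multiple medium-induced branching, energy-loss fluctuations and the bias of the jet spectrum. The ratio of moments is $e^{\Psi}/R_{AA}$, with an explicit exponent $\Psi$. It is independent of the cutoff below the scale $2/(LR)$, where $L$ is the medium length and $R$ the jet radius, and varies at most quadratically above it. The in-medium distribution is the convolution of the $pp$ one with an infrared-safe kernel. At small $x$ the spectrum factorises, beyond double-logarithmic accuracy, into a cutoff-independent colour charge and a universal function. At leading-logarithmic accuracy, the two ends obey an inequality which holds for any medium-induced cascade.

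## 1 Introduction

The distribution of energy among the constituents of a jet is a direct probe of parton branching in the quark-gluon plasma. In Pb+Pb collisions it is enhanced with respect to $pp$ collisions both at small and at large momentum fraction $x$ [1].

Caucal, Iancu, Mueller and Soyez [2] reproduced this pattern with a shower in which vacuum-like emissions (VLEs) and medium-induced emissions (MIEs) factorise [3,4]. They attributed the small-$x$ excess to radiation outside the medium by decohered sources. In agreement with Refs. [5,6], they attributed the large-$x$ excess to the bias of the falling jet spectrum.

Their dominant uncertainty is the dependence on the transverse-momentum cutoff of the shower. Their analytic treatment is also limited. At large $x$ it keeps one emission and replaces energy losses by their averages. At small $x$ it uses a saddle point in the double-logarithmic approximation (DLA), without MIEs or bias.

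Later studies of this observable, for an expanding medium [7] or with dynamical colour coherence [8], rely on simulations. All-order methods have meanwhile been developed for the inclusive jet spectrum. They start from quenching weights [9], add the energy loss of resolved subjets [10–12], and now include factorisation in the threshold limit [13–15]. Energy correlators have been treated along similar lines [16]. For hadrons inside jets, threshold resummation is known in the vacuum [17]. In the medium, one particular moment is known to give the ratio of the hadron and jet suppression factors [18]. To our knowledge, the fragmentation function of a quenched jet has not been resummed with energy-loss fluctuations and selection bias included.

In this paper we perform this resummation for the shower of Ref. [2], and thereby remove its main uncertainty at large $x$. Our main result, Eqs. (3.3) and (3.4), gives the nuclear modification of all large moments in terms of infrared-safe quantities. It involves the quenching factor of a soft subjet at a Laplace variable which can be negative. We also show that the small-$x$ factorisation found in Ref. [2] at the saddle point, and not expected there to survive beyond DLA, holds for the full shower up to power corrections.

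Our results are statements about this shower, not derivations from the QCD Lagrangian. All the numbers quoted are evaluations of closed formulae.

The paper is organised as follows. Section 2 specifies the shower. Sections 3 and 4 deal with large and small $x$, and Section 5 relates the two ends. We conclude in Section 6. The derivations are given in three appendices.

## 2 General picture and definitions

### 2.1 The parton shower

A parton of flavour $j=q,g$ and energy $E$ splits into a softer daughter of energy $\omega=zE\le E/2$ and a harder daughter. We call the branching *ordinary* if the softer daughter is a gluon and the harder one keeps the flavour $j$, and a *conversion* otherwise. For VLEs the respective rates are $r_j(z)\,d\mathcal P_j$ and $\bar r_j(z)\,d\mathcal P_j$, with

$$
d\mathcal P_j=\frac{2C_j\,\alpha_s(\omega\theta)}{\pi}\,\frac{d\omega}{\omega}\frac{d\theta}{\theta}\,\Theta(\omega\theta-k_0)\,\Theta(R-\theta), \tag{2.1}
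$$

$$
\begin{aligned}
r_q&=1-z+\frac{z^2}{2}, & \bar r_q&=\frac{z(1+z^2)}{2(1-z)},\\
r_g&=\frac{(1-z+z^2)^2}{1-z}, & \bar r_g&=\frac{n_f}{2C_A}\,z\,[z^2+(1-z)^2].
\end{aligned}\tag{2.2}
$$

These are the leading-order DGLAP rates folded onto $z\le1/2$. The cutoff $k_0$ is the $k_{\perp,\min}$ of Ref. [2]. The coupling is either fixed or runs at one loop with $\Lambda_{\rm QCD}<k_0$. We shall use

$$
|r_j-1|\le z,\qquad \bar r_j\le 2z,\qquad C_A\,r_g\ge 2C_F\,(r_q+\bar r_q). \tag{2.3}
$$

The last inequality follows from $r_g/(r_q+\bar r_q)=(1-u)^2/(1-3u/2)\ge 9/10$, where $u=z(1-z)\le 1/4$.

In the vacuum, the shower is angular-ordered and covers the whole phase space. A medium of length $L$ and transport coefficient $\hat q$ divides the phase space into three regions [3]:

$$
\begin{aligned}
\text{in}:&\quad \theta>\theta_c,\quad \omega>\omega_0(\theta)\equiv(2\hat q/\theta^4)^{1/3},\\
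\text{veto}:&\quad \theta>\theta_c,\quad \omega_L(\theta)\equiv 2/(L\theta^2)<\omega<\omega_0(\theta),\\
\text{out}:&\quad \text{the remainder}.
\end{aligned}\tag{2.4}
$$

Here $\theta_c=2/\sqrt{\hat qL^3}<R$, and the two boundaries meet at $\omega_c=\hat qL^2/2$. We take $k_0<R\,\omega_0(R)$, so that the cutoff does not reach the "in" region. The jet evolves in three stages.

1. The initial parton develops an angular-ordered cascade in the "in" region.

2. Each resulting parton independently undergoes momentum broadening and multiple medium-induced branchings. At time $0<t<L$, ordinary branchings have rate $[1+O(\omega/E)]\,d\Gamma_j$ and conversions have rate $O(\omega/E)\,d\Gamma_j$, with
$$
d\Gamma_j=\frac{\alpha_{s,\rm med}C_j}{\pi}\sqrt{\frac{\hat q}{\omega^3}}\;\Theta(\omega_c-\omega)\,d\omega\,dt. \tag{2.5}
$$

3. Each parton leaving the medium starts a new angular-ordered cascade in the "out" region, from the angle $R$.

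Following the harder daughter at every branching defines the *hard line*. Its softer daughters are the *primary emissions*. We define the jet by three rules.

- **(a)** As in the analytic calculations of Ref. [2], energy leaves the jet only through the medium. Each parton is assigned to the inside or the outside of the cone at the end of stage 2, and its descendants inherit this assignment. We call the partons inside the cone at that point the *sources*.
- **(b)** The jet axis is the direction of the hard line, whose deflection is neglected. The fate of a primary emission then depends only on its own kinematics and on its own later branchings and collisions.
- **(c)** A parton leaving the medium with energy below $\omega_R\sim\sqrt{\hat qL}/R$ is outside the cone.

Rule (c) idealises the effect of broadening. It is not needed in Sections 3.1 and 3.2.

### 2.2 Observables

The initial partons have spectra $\sigma_i(p_0)=\sigma_i\,(p_T/p_0)^{n_i}$, with $n_g\ge n_q\equiv n$ and $\sigma_g/\sigma_q$ bounded. We select jets with $p_{\rm jet}>p_T$ and write $R_{AA}=N^{\rm med}_{\rm jets}/N^{\rm vac}_{\rm jets}$. The moments of the fragmentation function and their nuclear modification are

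$$
M_N=\int_0^1dx\,x^N\mathcal D(x)=\frac{1}{N_{\rm jets}}\sum_{\rm jets}\sum_{h}x_h^N,\qquad \mathcal R_N=\frac{M_N^{\rm med}}{M_N^{\rm vac}}, \tag{2.6}
$$

where $x_h=\omega_h/p_{\rm jet}$. By rule (a), $R_{AA}$ depends only on stages 1 and 2, so it is independent of $k_0$.

## 3 All-order result for $x$ close to one

### 3.1 The threshold limit

Large moments probe $1-x\sim 1/N$, while the spectrum restricts the energy loss to values of order $p_T/n$. To keep both effects, we take

$$
p_T\to\infty\qquad\text{with}\qquad \mu=\frac{N}{p_T}>0,\quad \nu=\frac{n}{p_T}>0\quad\text{fixed}, \tag{3.1}
$$

at fixed medium parameters and $k_0$. For $\nu$, this is the usual regime of quenching weights [9,14].

Consider a primary gluon of energy $\omega$, emitted either in the "in" region at angle $\theta$ or as an MIE at time $t$. Let $\epsilon$ be the energy that its entire cascade carries outside the cone, and define

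$$
Q(s)=\langle e^{-s\epsilon}\rangle . \tag{3.2}
$$

The dependence on $(\omega,\theta)$ or $(\omega,t)$ is implicit. For $s>0$ this is the quenching factor of a subjet, for which non-linear evolution equations are available [10,11]. Since $0\le\epsilon\le\omega$, it also exists for $s<0$. It does not depend on $k_0$.

We show in Appendix A that, for any $\delta>0$,

$$
\boxed{\ \mathcal R_N=\frac{e^{\Psi(\mu,\nu)}}{R_{AA}}\,\Big[1+O\big(N^{-1+\delta}\big)\Big]\ } \tag{3.3}
$$

with

$$
\begin{aligned}
\Psi(\mu,\nu)={}&\int_{\rm veto}d\mathcal P_q\,\big(1-e^{-\mu\omega}\big)
+\int_{\rm in}d\mathcal P_q\;e^{-\mu\omega}\,\big[Q(\nu-\mu)-1\big]\\
&-\int d\Gamma_q\,\big[1-e^{-\mu\omega}\,Q(\nu-\mu)\big].
\end{aligned}\tag{3.4}
$$

The integrals converge because $e^{-\mu\omega}Q(\nu-\mu)=\langle e^{-\mu(\omega-\epsilon)-\nu\epsilon}\rangle$ lies between $e^{-\mu\omega}$ and $e^{-\nu\omega}$.

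The three terms resum the effects that Ref. [2] identified at the level of one emission: the vetoed region, the energy loss of resolved VLEs, and the MIEs. Equation (3.3) holds for the inclusive sample of quark and gluon jets, and for the shower with recoil and conversions. Quark dominance and independent primary emission are derived, not assumed. Hard branchings enter only through $R_{AA}$, which is measured.

The derivation uses only that the vetoed region is bounded, that MIE energies are bounded, and that $\int\omega\,d\Gamma<\infty$. It therefore also covers the expanding medium of Ref. [7]. For a fluctuating geometry one averages $e^{\Psi}$ over the path of the jet.

### 3.2 Dependence on the cutoff

The "out" region has cancelled from Eq. (3.4), so $k_0$ can enter only through the first term. The smallest transverse momentum in the vetoed region is $k_L\equiv 2/(LR)$. Hence **$\Psi$ is exactly independent of the cutoff for $k_0\le k_L$.**

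A larger cutoff removes the domain $k_L<k_\perp<k_0$, $k_\perp/R<\omega<Lk_\perp^2/2$. Integrating $1-e^{-\mu\omega}\le\mu\omega$ over this domain gives

$$
0\le \Psi\big|_{k_0\le k_L}-\Psi\big|_{k_0}\le \frac{\alpha_sC_F}{2\pi}\,\frac{NL}{p_T}\,(k_0-k_L)^2, \tag{3.5}
$$

where $\alpha_s$ is the largest coupling in the domain.

For $L=4$ fm and $R=0.4$ one has $k_L\simeq0.25$ GeV. With $p_T=200$ GeV and $N=10$, raising the cutoff to $0.5$ GeV changes $\Psi$ by at most $0.014\,\alpha_s$.

Independent hadronisation cancels as well. If each final parton fragments collinearly, with moments $d_j(N)$, its contribution to $M_N$ is multiplied by $d_j(N)$. By Appendix A, final gluons contribute a fraction $O(N^{-1+\delta})$. Equation (3.3) thus holds for hadrons whenever $d_g(N)/d_q(N)$ stays bounded.

### 3.3 The distribution in $x$

A primary emission leaves an energy $\omega'=\omega-\epsilon$ in the cone. Let $\rho(d\omega')$ be the spectrum of non-zero $\omega'$ from the "in" region and from MIEs, with each emission weighted by $e^{-\nu\epsilon}$. Let $\rho_0$ be the vacuum energy spectrum of the "in" and vetoed regions. Separating the emissions with $\omega'=0$ in Eq. (3.4) gives

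$$
\Psi(\mu,\nu)=\Psi_\infty+\int e^{-\mu\omega'}\,(\rho-\rho_0)(d\omega'), \tag{3.6}
$$

$$
\Psi_\infty=S_{\rm veto}+\int_{\rm in}d\mathcal P_q\;p\,e^{-\nu\omega}-\int d\Gamma_q\,\big(1-p\,e^{-\nu\omega}\big). \tag{3.7}
$$

Here $S_X\equiv\int_Xd\mathcal P_q$, and $p$ is the probability that the emission leaves nothing in the cone.

Let $\Sigma(\Delta)$ be the fraction of jets whose leading constituent has $(1-x)\,p_{\rm jet}\le\Delta$. At fixed $\Delta$, and to the accuracy of Eq. (3.3),

$$
\Sigma^{\rm med}(\Delta)=\frac{1}{R_{AA}}\int_{[0,\Delta]}K(d\Delta')\,\Sigma^{\rm vac}(\Delta-\Delta'),\qquad
K=e^{\Psi_\infty}\sum_{k\ge0}\frac{(\rho-\rho_0)^{*k}}{k!}. \tag{3.8}
$$

The star denotes convolution. The sum is finite on any bounded interval, because $\rho$ and $\rho_0$ vanish near zero. At the endpoint, the nuclear modification is $e^{\Psi_\infty}/R_{AA}$.

Convolutions with a quenching weight are familiar for hadron spectra (see e.g. [19]). In the present case $x$ refers to the reconstructed jet, and the kernel contains the selection bias and the energy loss of the subjets.

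Equation (3.8) also explains how the ratio at fixed $x$ can depend strongly on the cutoff when the moments do not. If locally $\Sigma^{\rm vac}\propto\Delta^\beta$, this ratio is

$$
\frac{1}{R_{AA}}\int_{[0,\Delta]} K(d\Delta')\,(1-\Delta'/\Delta)^\beta .
$$

The exponent $\beta\simeq(2\alpha_sC_F/\pi)\ln(\Delta R/k_0)$ depends on the cutoff. It is, however, a property of $pp$ jets and can be taken from data.

### 3.4 Bias, energy loss and the size of the enhancement

The loss $\epsilon$ affects Eq. (3.4) only through $s=(n-N)/p_T$. It makes the jet rarer, by a factor $e^{-\nu\epsilon}$. It also raises the momentum fraction of the leading parton, which gives a factor $e^{\mu\epsilon}$. The first effect dominates for $N<n$ and the second for $N>n$.

Let $\bar\epsilon=\langle\epsilon\rangle$. Convexity of $e^{-s\epsilon}$ on $[0,\omega]$ gives, for either sign of $s$,

$$
e^{-s\bar\epsilon}\le Q(s)\le 1+\frac{\bar\epsilon}{\omega}\big(e^{-s\omega}-1\big). \tag{3.9}
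$$

Since $\Psi$ increases with $Q$, this yields two-sided bounds on $\Psi$ in terms of mean energy losses alone. The bounds agree to first order in $N-n$. In particular, replacing the losses by their averages, as in Ref. [2], can only underestimate $\Psi$.

At $N=n$ the subjets drop out and $e^\Psi$ is the suppression factor of a single hadron. We thus recover the relation of Ref. [18], where $N=n-1$. With $a=\alpha_{s,\rm med}C_F/\pi$ and $y=\nu\omega_c$,

$$
\Psi(\nu,\nu)=\int_{\rm veto}d\mathcal P_q\,(1-e^{-\nu\omega})-2\sqrt2\,a\,\big[\sqrt{\pi y}\,\operatorname{erf}\sqrt y-1+e^{-y}\big]. \tag{3.10}
$$

At the endpoint, we use $p=1$ for MIEs with $\omega<\omega_R$ and $p\ge0$ otherwise. For fixed coupling, $k_0\le k_L$ and $\omega_R<\omega_c$, this gives

$$
\Psi_\infty\ge\frac{2\alpha_sC_F}{3\pi}\ln^2\frac{R}{\theta_c}-2\sqrt2\,a\left[\nu\sqrt{\omega_c\omega_R}+\sqrt{\frac{\omega_c}{\omega_R}}-1\right]. \tag{3.11}
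$$

Both expressions are valid for any number of branchings.

As an illustration, take the default parameters of Ref. [2]: $\hat q=1.5$ GeV$^2$/fm, $L=4$ fm and $\alpha_{s,\rm med}=0.24$. Set $R=0.4$, $\omega_R=6.1$ GeV, $\alpha_s=0.3$, $n=5$ and $p_T=200$ GeV. Then $e^{\Psi(\nu,\nu)}\gtrsim0.70$ and $e^{\Psi_\infty}\gtrsim0.73$. Both exceed the value $R_{AA}\simeq0.5$–$0.6$ measured in central collisions [20], so the leading-power formula predicts an enhancement at both points. Corrections in $1/N$, including those from gluon jets, need not be small at $N\simeq5$.

## 4 Small-$x$ enhancement: factorisation beyond double logarithms

### 4.1 The resolved colour charge

Let $\mathcal M(\omega)$ be the mean number of jet constituents with energy below $\omega$. Define

$$
\omega_{\min}=\frac{Lk_0^2}{2},\qquad \omega_*=\frac{\omega^2}{\omega_{\min}} .
$$

The scale $\omega_*$ is the largest energy of a stage-3 primary emission which can contribute to $\mathcal M(\omega)$. For $\omega_{\min}\le\omega<k_0/\theta_c$ and $4\omega_*\le\omega_R$, we show in Appendix B that

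$$
\boxed{\ \mathcal M^{\rm med}(\omega)=\mathcal C\;H(\omega)\,\big[1+O(\omega_*/\omega_R)\big]\ } \tag{4.1}
$$

The first factor, $\mathcal C=\big\langle\sum_{\rm sources}C_j\big\rangle$, is the total Casimir of the sources, averaged over the selected jets. It contains the VLEs, the MIEs and the bias, and it is independent of $k_0$. The second factor is

$$
H(\omega)=\frac1{C_A}\int_{T}d\mathcal P_g(\omega',\theta)\;\mathcal M_g^{\rm vac}(\omega\,|\,\omega',\theta),\qquad T=\{\theta>k_0/\omega,\ \omega'<\omega_L(\theta)\}. \tag{4.2}
$$

Here $\mathcal M_g^{\rm vac}$ refers to the full vacuum cascade of a gluon of energy $\omega'$, starting at angle $\theta$. The function $H$ does not depend on $p_T$, on $\hat q$, on the jet flavour or on the spectrum. The constant in the error term depends only on $\omega_*R/k_0$ and $\alpha_s(k_0)$.

It follows that the ratio of the soft spectra of two jet samples in the same medium, for example two $p_T$ bins, is $\mathcal C_1/\mathcal C_2$. It is independent of both $\omega$ and the cutoff. For the parameters used above and $k_0=0.25$ GeV, the conditions of Eq. (4.1) hold for $\omega\lesssim1$ GeV.

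In the vacuum, soft radiation measures the colour charge of the initial parton [21]. Equation (4.1) is the counterpart of this statement after colour decoherence [3,22].

### 4.2 The lower endpoint

The scale $k_L$ also controls the soft end of the spectrum. If $k_0<k_L$, the medium and vacuum spectra both start at $\omega=k_0/R$, and

$$
\lim_{\omega\to k_0/R}\frac{\mathcal M^{\rm med}(\omega)}{\mathcal M^{\rm vac}(\omega)}=\frac{\mathcal C}{\bar C}\,\Big[1+O\big(\omega_L(R)/\omega_R\big)\Big], \tag{4.3}
$$

where $\bar C$ is the mean Casimir of the initial parton in $pp$ jets. Thus, **for $k_0<k_L$, both endpoints of the nuclear modification factor are independent of the cutoff at leading power.**

If $k_0>k_L$, the in-medium spectrum vanishes for $k_0/R<\omega<\min(\omega_{\min},\omega_R)$, whereas the vacuum spectrum does not. The rise at small $x$ must then turn over.

### 4.3 Closed form at double-logarithmic accuracy

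Consider now the setting of Section 5.1 of Ref. [2]: DLA, fixed $\bar\alpha=\alpha_sC_A/\pi$, monochromatic jets and no MIEs. The factorisation is then exact for $\max(\omega_{\min},\omega_L(R))<\omega<k_0/\theta_c$ and $\omega_*<\omega_0(R)$. Both factors can be computed without a saddle point (Appendix C):

$$
\omega\frac{d\mathcal M_i^{\rm med}}{d\omega}=\frac{C_i}{C_A}\sqrt{\bar\alpha}\;\mathcal N\,\sinh\Big(\sqrt{\bar\alpha}\,\ln\frac{\omega}{\omega_{\min}}\Big), \tag{4.4}
$$

$$
\mathcal N=\sum_{r\ge0}\Big(\frac{\xi}{1-\xi}\Big)^{r}\,{\rm I}_{2r}\big(2\lambda\sqrt{\xi(1-\xi)}\big). \tag{4.5}
$$

The parameters are

$$
\lambda=\sqrt{\frac{3\bar\alpha}{2}}\,\ln\frac{p_T}{\omega_0(R)},\qquad \xi=\frac{\ln[\omega_c/\omega_0(R)]}{\ln[p_T/\omega_0(R)]}.
$$

Equation (4.5) applies for $p_T>\omega_c$. For $\omega_0(R)<p_T\le\omega_c$ one has $\mathcal N=\cosh\lambda$.

For $\xi>1/2$ and large logarithms, $\mathcal N\to e^\lambda/2$, and Eq. (4.4) reduces to the saddle-point result of Ref. [2], including its prefactor. The exact formula also covers $\xi\le1/2$ and describes the vanishing of the spectrum at $\omega_{\min}$.

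## 5 A relation between the two ends

In this section only, we work at leading-logarithmic accuracy with quark jets and $k_0<k_L$. We neglect recoil and conversions, limit emission energies to $p_T$, and represent the spectrum by the weight $e^{-\nu\epsilon}$.

The primary emissions then form a Poisson process. Since the weight is a product over emissions, they remain Poissonian in the selected sample, with their intensity multiplied by $e^{-\nu\epsilon}$. Among the "in" emissions and the MIEs, those which leave at least one source in the cone have mean number $\Lambda=\int\rho$.

A jet has a single constituent with probability $e^{-\Lambda-S_{\rm out}}$ in the medium and $e^{-S_{\rm in}-S_{\rm veto}-S_{\rm out}}$ in the vacuum. Each of the emissions counted by $\Lambda$ adds at least $C_A$ to the total Casimir. The two endpoint ratios therefore satisfy

$$
\mathcal R_{\rm hard}=e^{S_{\rm in}+S_{\rm veto}-\Lambda},\qquad \mathcal R_{\rm soft}=\frac{\mathcal C}{C_F}\ge1+\frac{C_A}{C_F}\,\Lambda . \tag{5.1}
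$$

Both ends are enhanced if and only if $0<\Lambda<S_{\rm in}+S_{\rm veto}$. Eliminating $\Lambda$, we find

$$
\ln\mathcal R_{\rm hard}+\frac{C_F}{C_A}\,\big(\mathcal R_{\rm soft}-1\big)\ \ge\ S_{\rm in}+S_{\rm veto}
=\frac{2\alpha_sC_F}{\pi}\,\ln\frac{R}{\theta_c}\,\ln\frac{p_TLR\,\theta_c}{2}. \tag{5.2}
$$

The last expression holds for fixed coupling and $p_T>\omega_c$. The bound is saturated when no primary emission leaves more than one source.

The right-hand side involves neither the medium-induced cascade nor the spectrum. Changing these can move the enhancement from one end to the other, but cannot remove it from both.

## 6 Conclusions

We have obtained all-order results for the nuclear modification of jet fragmentation in the shower of Ref. [2]. At large $x$, the threshold limit is given by Eqs. (3.3), (3.4) and (3.8). The cutoff dependence, which was the main uncertainty of the earlier calculation, either cancels or is bounded by Eq. (3.5). At small $x$, it is confined to the universal function in Eq. (4.1). These results suggest measuring $R_{AA}\mathcal R_N$ as a function of $N$, together with ratios of soft spectra between jet $p_T$ bins.

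Several limitations remain. We have not treated intermediate $x$ or computed the $1/N$ corrections, through which some cutoff dependence returns at LHC values of $n$. The shower has no medium response, which matters at small $x$. It also omits vacuum radiation out of the cone and the smooth onset of decoherence, both of which are now included for $R_{AA}$ [14,15]. Extending Eq. (3.4) to that framework is a natural next step.

## A Threshold limit of the shower

Let $\epsilon_J=p_0-p_{\rm jet}$ be the total energy loss. Let $\Delta$ be the jet energy not carried by the leading constituent. We have $R_{AA}\mathcal R_N=Y^{\rm med}/Y^{\rm vac}$, with

$$
Y=\sum_i\int_{p_T}^\infty dp_0\,\sigma_i(p_0)\,\Big\langle\Theta(p_0-\epsilon_J-p_T)\sum_hx_h^N\Big\rangle_{i,p_0}. \tag{A.1}
$$

We measure energies in GeV and set $w=\ln^3p_T$. Constants may depend on $\mu$, $\nu$, $R$, $k_0$ and the medium parameters. We also define the vacuum Sudakov exponent

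$$
S=\int_{\omega<p_T/2}d\mathcal P_q\;(r_q+\bar r_q)(\omega/p_T). \tag{A.2}
$$

It grows like $\ln^2p_T$ at fixed coupling and like $\ln p_T\ln\ln p_T$ with running coupling. In both cases $S=O(\ln^2p_T)$ and $S/\ln p_T\to\infty$. The leading term of $Y$ will be of order $\sigma_qe^{-S}$.

**Restriction to soft emissions.** Since $\sum_h x_h=1$, we have $\sum_hx_h^N\le x_{\max}^{N-1}\le1$. Three contributions can be dropped.

- The range $p_0>p_T+w$ contributes $O(\sigma_qe^{-\nu w/2})$.
- For $p_0\le p_T+w$, events with $\Delta>w$ have $x_{\max}^{N-1}\le e^{-\mu w/2}$ at large $p_T$.
- The non-leading constituents contribute at most $2^{1-N}$ per jet.

Relative to $\sigma_q e^{-S}$, all three are smaller than any power of $1/p_T$.

In the retained events, $\epsilon_J\le w$ and $\Delta\le w$. The leading constituent has more than half of the initial energy, so it is the end of the hard line. This line radiates a total energy $W=\Delta+\epsilon_J\le2w$, and its energy $E$ always satisfies $|E-p_T|\le w$.

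**Quark lines without conversions.** We temporarily impose a lower cutoff on MIE energies. All the estimates below are uniform in this cutoff.

The probability of a history of the hard line is the product of its emission rates and of a no-branching factor. By Eq. (2.3) and the form of the MIE rate, the product of rates equals $\prod d\mathcal P_q\prod d\Gamma_q$ times $e^{O(W/p_T)}$.

For the no-branching factor, note that the boundaries (2.4) do not depend on $E$. In each region, the VLE rate per unit $\ln\theta$ has a bounded derivative with respect to $\ln E$. It vanishes outside an interval of length $O(\ln p_T)$ in $\ln\theta$. Replacing $E$ by $p_T$ thus changes the exponent by $O(w\ln p_T/p_T)$.

Stages 1 and 3 together cover everything except the vetoed region, whose integrated rate is $S_{\rm veto}+O(1/p_T)$. The MIE exponent is $\int d\Gamma_q+O(1/p_T)$, because $\int\omega\,d\Gamma_q<\infty$. A retained history therefore has weight

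$$
e^{-S}\,e^{S_{\rm veto}-\int d\Gamma_q}\prod_{\rm in,\,out}d\mathcal P_q\ \prod d\Gamma_q\;\big[1+O(w\ln p_T/p_T)\big]. \tag{A.3}
$$

By rule (b), the cascades of the primary gluons are independent for a given history. Gluon $a$ adds $\omega_a-\epsilon_a$ to $\Delta$ and $\epsilon_a$ to $\epsilon_J$. By rule (a), $\epsilon_a=0$ in the "out" region.

**Summation.** On the retained events,

$$
x^N=e^{-\mu\Delta}\,[1+O(w^2/p_T)],\qquad \sigma_q(p_0)=\sigma_q\,e^{-\nu(p_0-p_T)}\,[1+O(w^2/p_T)].
$$

The leading term of Eq. (A.3) does not depend on $p_0$, so the $p_0$ integral gives $(e^{-\nu\epsilon_J}-e^{-\nu w})/\nu$.

We now drop the term $e^{-\nu w}$ and lift the restrictions $\Delta,\epsilon_J\le w$. The resulting error is at most a constant times $e^{-\min(\mu,\nu)w/2}$ times the unrestricted sum evaluated at $(\mu/2,\nu/2)$. That sum is $e^{-S}$ times a finite constant, as Eq. (A.4) shows, so the error is negligible.

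The weight $e^{-\mu\Delta-\nu\epsilon_J}$ is a product over primary emissions, and the sum over their number exponentiates:

$$
\begin{aligned}
Y^{\rm med}\simeq\frac{\sigma_qe^{-S}}{\nu}\exp\Big\{&S_{\rm veto}+\int_{\rm out}d\mathcal P_q\,e^{-\mu\omega}+\int_{\rm in}d\mathcal P_q\,e^{-\mu\omega}Q(\nu-\mu)\\
&-\int d\Gamma_q\,\big[1-e^{-\mu\omega}Q(\nu-\mu)\big]\Big\}.
\end{aligned}\tag{A.4}
$$

The relative error is $O(w^2/p_T)$, and the temporary cutoff can now be removed. The same steps in the vacuum give

$$
Y^{\rm vac}\simeq\frac{\sigma_qe^{-S}}{\nu}\exp\Big\{\int d\mathcal P_q\,e^{-\mu\omega}\Big\}. \tag{A.5}
$$

The ratio of Eqs. (A.4) and (A.5) is $e^{\Psi}$.

**Gluons on the hard line.** It remains to bound the other histories. Call a branching *hard* if $\omega>2w$. Retained histories contain none. Since $2w>\omega_c$ at large $p_T$, hard branchings are neither vetoed nor medium-induced. Let $S_>$ be their contribution to $S$, so that $S-S_>=O(\ln^2w)$.

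The weight of a retained history is its probability in the process with hard branchings switched off, times the no-branching factor for hard branchings. By Eq. (2.3), this factor is $O(e^{-S_>})$ for any sequence of flavours. It is $O(e^{-2S_>})$ if the line is a gluon throughout.

In the process without hard branchings, the probability of a conversion while $E\ge p_T-w$ is at most

$$
\int_{\omega<2w}(d\mathcal P_g+d\Gamma_g)\;O(\omega/p_T)=O(w\ln w/p_T).
$$

The $p_0$ integral brings a further factor of at most $w$. Relative to Eqs. (A.4) and (A.5), histories with a conversion thus contribute

$$
O\big(p_T^{-1}\,w^2\ln w\;e^{O(\ln^2w)}\big)=O\big(p_T^{-1+\delta}\big).
$$

Pure gluon lines contribute $O\big(w\,e^{-S_>+O(\ln^2w)}\big)$, which is smaller than any power. Since $N=\mu p_T$, this establishes Eq. (3.3).

**Distribution in $\Delta$.** The same estimates hold when $x^N$ is replaced by $\Theta(\Delta\le\Delta_0)$ for the leading constituent, at fixed $\Delta_0$. After removing the common factor $\sigma_qe^{-S}/\nu$, the limiting measures in $\Delta$ have the exponentials in Eqs. (A.4) and (A.5) as Laplace transforms. By Eq. (3.6), the ratio of these transforms is the Laplace transform of $K$. This gives Eq. (3.8).

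## B Factorisation of the soft spectrum

The jet selection depends only on stages 1 and 2, and the sources evolve independently in stage 3. It is therefore enough to consider one source, of flavour $j$ and energy $E\ge\omega_R\ge4\omega_*$.

**Relevant phase space.** Take a final parton with energy below $\omega$. In the branching that produced it, the softer daughter had energy below $\omega$, so the angle exceeded $k_0/\omega>\theta_c$. By angular ordering, so did all the earlier stage-3 angles in its ancestry. At such angles the "out" region reduces to $T$, where $\omega'\le\omega_L(k_0/\omega)=\omega_*$.

The parton is thus either a descendant of a primary emission in $T$, or the end of the hard line of the source. The descendants of an emission in $T$ have smaller energies and angles, so they evolve as in the vacuum. For $\omega<\omega_{\min}$, no point of $T$ satisfies $\omega'\theta>k_0$. This gives the last statement of Section 4.2.

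**Bounds on the cascades.** Define

$$
\kappa_T=\int_Td\mathcal P_g,\qquad \kappa=\int_{T,\ \omega'\le\omega}d\mathcal P_g,\qquad b=\frac{\omega_*R}{k_0}.
$$

Below, $c$ denotes constants depending only on $b$ and $\alpha_s(k_0)$. In particular, $\kappa_T\le c$, and every branching rate is at most $c\,d\mathcal P_g$. Each emission with $\omega'\le\omega$ yields at least one parton below $\omega$, so $C_AH\ge\kappa$.

Every parton has energy at least $k_0/R$, so a cascade started in $T$ contains at most $b$ partons. If it starts with $\omega'>\omega$, it contributes only after a branching whose softer daughter is below $\omega$. This has probability at most $c\,b\,\kappa$. For either flavour $f$ of the emitted parton, we conclude that

$$
\int_Td\mathcal P_g\;\mathcal M_f^{\rm vac}(\omega\,|\,\omega',\theta)\le b\,\kappa+c\,b^2\kappa\,\kappa_T\le c\,\kappa. \tag{B.1}
$$

**Recoil of the source.** The mean energy radiated into $T$ is at most $c\,\omega_*$. By Markov's inequality, the source falls below $E/2$ at angles above $k_0/\omega$ with probability $O(\omega_*/E)$. By Eq. (2.3), it converts before that with probability $O(\omega_*/E)$.

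As long as neither has happened, it emits gluons at the rate $d\mathcal P_j\,[1+O(\omega_*/E)]$, and converts at the rate $O(\omega_*/E)\,d\mathcal P_j$. Otherwise its rates are still at most $c\,d\mathcal P_g$. Using Eq. (B.1), its primary emissions produce on average $C_jH+O(\kappa\,\omega_*/E)$ partons below $\omega$.

The hard line itself can end below $\omega$ only by first falling below $2\omega\le E/2$, and then branching with a softer daughter below $\omega$. This has probability $O(\kappa\,\omega_*/E)$.

Since $\kappa\le C_AH$, the total is $C_jH\,[1+O(\omega_*/E)]$. Summing over the sources and averaging over the selected jets gives Eq. (4.1).

**The endpoint.** Let $k_0<k_L$ and $\ell=\ln(\omega R/k_0)\to0$. Then $\omega_*\to\omega_L(R)$, and the relevant angles fill an interval of length $\ell$ in $\ln\theta$. A second branching in this interval costs a factor $O(\ell)$. Hence

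$$
H=\frac{\kappa}{C_A}\,[1+O(\ell)],\qquad \mathcal M^{\rm vac}=\frac{\bar C\,\kappa}{C_A}\,\big[1+O(\ell)+O(\omega/p_T)\big],
$$

where the constant in the vacuum $O(\ell)$ term may depend on $p_T$. Together with Eq. (4.1), this gives Eq. (4.3).

## C Exact evaluation at double-logarithmic accuracy

At DLA, the density of gluons in a gluon jet is $\bar\alpha\,{\rm I}_0(2\sqrt{\bar\alpha XY})$ [23]. Here $X$ and $Y$ are the logarithmic distances in $\omega$ and $\theta^2$ from the origin of the cascade.

Consider the triangle $X/A+Y/B<1$ with $X,Y>0$, truncated at $Y<\xi B$, and set $\lambda^2=\bar\alpha AB$. Integrating the Bessel series term by term gives

$$
F\equiv1+\bar\alpha\!\int\! dX\,dY\;{\rm I}_0\big(2\sqrt{\bar\alpha XY}\big)=1+\sum_{m\ge1}\frac{\lambda^{2m}}{(m-1)!\,m!}\int_0^\xi dv\;v^{m-1}(1-v)^m. \tag{C.1}
$$

The incomplete beta function is a binomial tail, so

$$
F=\sum_{m\ge0}\lambda^{2m}\sum_{r=0}^{m}\frac{\xi^{m+r}(1-\xi)^{m-r}}{(m+r)!\,(m-r)!}. \tag{C.2}
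$$

Summing over $m$ at fixed $r$ gives the right-hand side of Eq. (4.5). For $\xi=1$, only $r=m$ survives and $F=\cosh\lambda$.

The "in" region is such a triangle, with $A=\ln[p_T/\omega_0(R)]$ and $B=3A/2$, truncated at $\theta=\theta_c$ when $p_T>\omega_c$. This identifies $F$ with $\mathcal N$. A jet of flavour $i$ contains $(C_i/C_A)(\mathcal N-1)$ gluonic sources besides the leading parton, so $\mathcal C=C_i\,\mathcal N$. All the sources have energies above $\omega_0(R)>\omega_*$, so their energies do not restrict the radiation in $T$.

Now take a final gluon at $(\omega,\theta)$. It is emitted either directly by a source, or through a primary gluon with $\omega'>\omega$, $\theta'>\theta$ and $\omega'<\omega_L(\theta')$. For $\omega>\omega_L(R)$, these primary gluons fill a complete triangle with $A=B=\ln[\omega_L(\theta)/\omega]$. The density per source is thus $(C_j/C_A)\,\bar\alpha\cosh(\sqrt{\bar\alpha}\,A)$.

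As $\theta$ runs over its allowed range, $A$ runs from $0$ to $\ln(\omega/\omega_{\min})$, with $|dA|=|d\ln\theta^2|$. Integrating over $A$ and summing over the sources gives Eq. (4.4).

## References

[1] ATLAS Collaboration, Phys. Rev. C 98 (2018) 024908, arXiv:1805.05424.

[2] P. Caucal, E. Iancu, A. H. Mueller and G. Soyez, *Nuclear modification factors for jet fragmentation*, arXiv:2005.05852.

[3] P. Caucal, E. Iancu, A. H. Mueller and G. Soyez, Phys. Rev. Lett. 120 (2018) 232001, arXiv:1801.09703.

[4] P. Caucal, E. Iancu and G. Soyez, JHEP 10 (2019) 273, arXiv:1907.04866.

[5] M. Spousta and B. Cole, Eur. Phys. J. C 76 (2016) 50, arXiv:1504.05169.

[6] J. Casalderrey-Solana, Z. Hulcher, G. Milhano, D. Pablos and K. Rajagopal, Phys. Rev. C 99 (2019) 051901, arXiv:1808.07386.

[7] P. Caucal, E. Iancu and G. Soyez, *Jet radiation in a longitudinally expanding medium*, arXiv:2012.01457.

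[8] K. Zapp, *A dynamical implementation of colour coherence for quenched jets in JEWEL*, arXiv:2604.13932.

[9] R. Baier, Y. L. Dokshitzer, A. H. Mueller and D. Schiff, JHEP 09 (2001) 033, arXiv:hep-ph/0106347.

[10] Y. Mehtar-Tani and K. Tywoniuk, Phys. Rev. D 98 (2018) 051501, arXiv:1707.07361.

[11] Y. Mehtar-Tani, D. Pablos and K. Tywoniuk, Phys. Rev. Lett. 127 (2021) 252301, arXiv:2101.01742.

[12] A. Takacs and K. Tywoniuk, JHEP 10 (2021) 038, arXiv:2103.14676.

[13] Y. Mehtar-Tani, F. Ringer, B. Singh and V. Vaidya, Phys. Lett. B 869 (2025) 139827, arXiv:2409.05957.

[14] P. Caucal and Y. Mehtar-Tani, *Color coherence and the soft structure of QCD jets in vacuum and the QGP*, arXiv:2608.25984.

[15] P. Caucal, K. Eisenberg and Y. Mehtar-Tani, *Jet quenching meets gluon saturation*, arXiv:2608.25983.

[16] Y. Mehtar-Tani, *Energy-energy correlators and color decoherence from a generating functional*, arXiv:2609.05614.

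[17] T. Kaufmann, X. Liu, A. Mukherjee, F. Ringer and W. Vogelsang, *Hadron-in-jet production at partonic threshold*, arXiv:1910.11746.

[18] M. Cacciari, P. Quiroga-Arias, G. P. Salam and G. Soyez, *Jet fragmentation function moments in heavy ion collisions*, arXiv:1209.6086.

[19] N. Armesto, L. Cunqueiro, C. A. Salgado and W.-C. Xiang, JHEP 02 (2008) 048, arXiv:0710.3073.

[20] ATLAS Collaboration, Phys. Lett. B 790 (2019) 108, arXiv:1805.05635.

[21] V. A. Khoze, S. Lupia and W. Ochs, *QCD coherence and the soft limit of the energy spectrum*, arXiv:hep-ph/9610204.

[22] Y. Mehtar-Tani and K. Tywoniuk, Phys. Lett. B 744 (2015) 284, arXiv:1401.8293.

[23] Y. L. Dokshitzer, V. A. Khoze, A. H. Mueller and S. I. Troian, *Basics of Perturbative QCD*, Editions Frontières (1991).
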